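# Capacity Theorems for Fading Relay and Interference Channels Whose Relay Cannot Decode

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ergodic capacity of the full-duplex fading relay channel is known when the relay is able to decode the message. We determine it in the opposite situation, in which the source–relay link is weak and there is no feedback. The source and the relay share one band, and all three links may be Rayleigh faded, provided that the destination learns the magnitude of the source–relay coefficient. Capacity is achieved by compress-and-forward with water-filling over the relay's fading, and it lies strictly below the cut-set bound. We also obtain the capacity region of the fading interference channel with a relay, under very strong interference, when the relay can decode only one of the two messages. This region has a curved boundary, and it gives the exact value of feedback to the relay.

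## I. Introduction

The relay channel was introduced by van der Meulen [2]. Cover and El Gamal [3] derived the cut-set bound and the two basic schemes, *decode-and-forward* (DF) and *compress-and-forward* (CF). For wireless models with receiver channel state information (Rx-CSI), the main capacity result is due to Kramer, Gastpar and Gupta [4]. They showed that under phase fading and Rayleigh fading, DF meets the cut-set bound when the relay is close enough to the source. CF rates for fading channels were studied in [4] and [5], without a matching converse.

The interference channel with a relay (ICR) [6] has followed the same pattern. Dabora [7] found capacity regions of the fading ICR when the relay can decode both messages. Zahavi and Dabora [1] added feedback from the receivers, which lets the relay decode however poor its own reception is. None of these capacity results covers a relay that cannot decode.

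The difficulty lies in the converse. CF is known to be optimal for some deterministic and modulo-sum channels [8], [9]. For Gaussian relay channels, the cut-set bound was improved by Wu, Barnes and Özgür [10], by Liu and Özgür [11], and by El Gamal, Gohari and Nair [12]. These are the closest earlier converses. They concern channels without fading, and they do not meet the CF rate. Fading adds two obstacles. The relay may adapt to its own channel state. Moreover, under Rayleigh fading the relay hears some symbols far better than the destination does, however weak its link is on average.

### Main Contributions

- We find the ergodic capacity of the in-band fading relay channel when the source–relay link is weak, for every strength of the relay–destination link (Theorem 1). The theorem covers general fading laws. For phase fading it applies whenever the direct SNR is at least three times one plus the relay's SNR. For Rayleigh fading on all links we also give an explicit condition.
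- We find the capacity region of a class of fading ICRs without feedback (Theorem 2). The relay uses DF for one pair and CF for the other. In contrast with [1] and [7], it cannot be optimal for both pairs at once.
- Both converses rest on an extremal inequality (Proposition 1). It shows that a relay gains nothing from knowing the source's codebook.

To the best of our knowledge, no earlier publication gives the capacity of these channels outside the range where DF is optimal.

The proof borrows several ideas. We measure the relay's description by its information about the relay's noise, as Oohama did for the CEO problem [13]. We analyze it through Föllmer's drift [14], and we follow the characteristics of a differential inequality, in the spirit of [15]. A different interpolation converse was recently given for the interference channel by Tan and Jafar [16].

Section II defines the model and Section III collects the tools. Section IV treats the relay channel and Section V treats the ICR. Section VI concludes. Proposition 1 is proved in the appendices.

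## II. Notations and Channel Model

Logarithms are natural, and bold letters denote sequences of length $n$. We use the ICR of [1] without feedback:
$$
\begin{aligned}
Y_k&=H_{1k}X_1+H_{2k}X_2+H_{3k}X_3+N_k,\qquad k=1,2,\\
Y_3&=H_{13}X_1+H_{23}X_2+N_3 .
\end{aligned}
$$
Node 3 is the causal full-duplex relay, and Tx$_k$ sends a message to Rx$_k$. The noises are independent $\mathcal{CN}(0,1)$ variables. The inputs satisfy the per-symbol average power constraints $E|X_l|^2\le P_l$.

The coefficients are mutually independent, i.i.d. in time, and have finite second moments. Each phase is uniform and independent of its magnitude. Every receiving node knows its incoming coefficients, and $\tilde H_k$ denotes those of Rx$_k$. We assume that the destinations also know $|H_{13}|$, which is no restriction when this magnitude is constant. Achievable rates are defined by vanishing average error probability. The *relay channel* is obtained by deleting Tx$_2$ and Rx$_2$.

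Let $S_{lk}=P_lE|H_{lk}|^2$. The instantaneous SNRs of the three links of the relay channel are
$$A=P_1|H_{11}|^2,\qquad B=P_1|H_{13}|^2,\qquad \Gamma=P_3|H_{31}|^2 .$$
We assume $B>0$ almost surely and $S_{31}>0$. Define
$$C_k=E\log\big(1+P_k|H_{kk}|^2+P_3|H_{3k}|^2\big),$$
$$F(\rho)=\max\Big\{E\log\big(1+A+\beta(B)\big):\ 0\le\beta(B)<B,\ \ E\log\frac{B}{B-\beta(B)}\le\rho\Big\}.$$
Here $\beta(B)$ is the SNR of the relay's description in state $B$.

This program is concave and has a water-filling solution. Let $m(\beta)=E[1/(1+A+\beta)]$. For $\lambda>0$, set $\beta_\lambda(B)=0$ if $Bm(0)\le\lambda$, and otherwise let $\beta_\lambda(B)$ solve
$$(B-\beta)\,m(\beta)=\lambda. \tag{1}$$
Then $\rho_\lambda=E\log\frac{B}{B-\beta_\lambda(B)}$ decreases continuously from $\infty$ to $0$, and $F(\rho_\lambda)=E\log(1+A+\beta_\lambda(B))$. The function $F$ is continuous, increasing and concave. Let $\rho^*>0$ be the unique solution of
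$$F(\rho^*)+\rho^*=C_1 .$$

**Definition 1.** The source–relay link is *weak* if at least one of the following holds.

(a) The number $a=\dfrac{1}{2E[1/(1+A)]}-1$ is positive, and $\tilde B=40(1+B)$ satisfies
$$E\big[\tilde B\,\mathbf 1\{\tilde B>x\}\big]\le\frac a{40}\Pr(A>4x)\qquad\text{for all }x\ge a. \tag{2}$$

(b) $B$ is constant and $E[1/(1+A)]\le 1/(4+3B)$.

## III. Preliminaries

In this section and in the appendices, the subscript $i$ indexes time. We identify $\mathbb C$ with $\mathbb R^2$, scaled so that a Gaussian of variance $v$ has covariance $vI_2$. We write $\langle p,q\rangle=\frac12p\cdot q$ and $|p|^2=\langle p,p\rangle$. The operator $\nabla_i$ is the ordinary gradient in the $i$th symbol.

For $\sigma\in[0,\infty)^n$, let $\mathbf Y_\sigma$ be the observation $(\sqrt{\sigma_i}X_i+N_i)_i$, with fresh independent noise. When $\sigma_i>0$ we rescale its $i$th symbol to $X_i+N_i/\sqrt{\sigma_i}$.

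### A. Separating the Source from the Relay

**Lemma 1.** *Let $(\mathbf X,\mathbf X')$ have finite second moments. Let $\Theta_i$ be i.i.d. and uniform on the unit circle, and let $\boldsymbol\Theta,\mathbf N,\mathbf N'$ be independent of each other and of $(\mathbf X,\mathbf X')$. Then*
$$I\big(\mathbf X,\mathbf X';(X_i+\Theta_iX_i'+N_i)_i\,\big|\,\boldsymbol\Theta\big)\le I(\mathbf X,\mathbf X';\mathbf X+\mathbf N,\mathbf X'+\mathbf N').$$

*Proof.* For any real random vector $U$ with finite second moment and standard Gaussian $N$, the quantity $I(U;HU+N)$ is a concave function of $H^{\mathsf T}H$ [17], [18]. For the map $(x,x')\mapsto x+\Theta x'$, the mean of $H^{\mathsf T}H$ is the identity. Condition on the observations at all times other than $i$, which are independent of $\Theta_i$. By Jensen's inequality, replacing the $i$th observation by the separated pair cannot reduce the information. Repeat this for $i=1,\dots,n$. ∎

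### B. Estimation Errors

**Lemma 2.** *Let $O$ be side information such that $(\mathbf X,O)$ is independent of the noise in $\mathbf Y_\sigma$. Let $\beta_i\ge0$ and $m_i=1/(1+\beta_i+\sigma_i)$. Then*
$$\delta_i(\sigma)=\frac{m_i-\operatorname{mmse}(X_i|\mathbf Y_\sigma,O)}{m_i^2}$$
*is nondecreasing in every coordinate of $\sigma$, and*
$$\frac{\partial}{\partial\sigma_i}\Big[\sum_j\log(1+\beta_j+\sigma_j)-I(\mathbf X;\mathbf Y_\sigma|O)\Big]=m_i^2\,\delta_i(\sigma).$$

*Proof.* The derivative is the I-MMSE identity [19]. Raising $\sigma_j$ for $j\ne i$ lowers the error and leaves $m_i$ unchanged. In the $i$th coordinate, $\partial\,\mathrm{mmse}/\partial\sigma_i\le-\mathrm{mmse}^2$ [20]. Hence $\partial\delta_i/\partial\sigma_i\ge(1-\mathrm{mmse}/m_i)^2\ge0$. ∎

Suppose $E|X_i|^2=1$, there is no side information, and $\beta_i=0$. In this case we write $\psi_i$ for $\delta_i$ and define
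$$D(\sigma)=\sum_i\log(1+\sigma_i)-I(\mathbf X;\mathbf Y_\sigma).$$
The linear estimator shows that $\psi_i\ge0$. So $D$ is nonnegative and nondecreasing, with $\partial_iD=\psi_i/(1+\sigma_i)^2$. For a vector $t$ of noise variances, the Fisher information of $\mathbf Y_{1/t}$ in its $i$th symbol is
$$\frac1{t_i}-\frac{\operatorname{mmse}(X_i|\mathbf Y_{1/t})}{t_i^2}=\frac1{1+t_i}+\frac{\psi_i(1/t)}{(1+t_i)^2}. \tag{3}$$

### C. Entropy Increase under Gaussian Noise

**Lemma 3.** *Let $\mathbf W$ be $\mathbf U$ plus independent Gaussian noise of variances $\tau_i$, and let $\mathcal J_i=E|\nabla_i\log p(\mathbf U|J)|^2$. Then*
$$h(\mathbf W|J)-h(\mathbf U|J)\le\sum_i\log(1+\tau_i\mathcal J_i).$$

*Proof.* With noise variances $x\tau_i$, Stam's inequality [21] bounds the $i$th Fisher information by $(1/\mathcal J_i+x\tau_i)^{-1}$. Integrate de Bruijn's identity over $0\le x\le1$. ∎

### D. An Extremal Inequality

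**Proposition 1.** *Assume that the source–relay link is weak. Let $\mathbf X$ be finite-valued with $E|X_i|^2\le1$, and let $(A_i,B_i)$ be i.i.d. copies of $(A,B)$, independent of $\mathbf X$. Let $\mathbf Z$ be an observation of $\mathbf X$ at SNRs $B_i$, with noise independent of that in $\mathbf Y_{\mathbf A}$. Let $J$ be any randomized function of $(\mathbf Z,\mathbf B)$. Then*
$$I(\mathbf Z;J|\mathbf X,\mathbf B)\le n\rho\quad\Longrightarrow\quad I(\mathbf X;\mathbf Y_{\mathbf A},J|\mathbf A,\mathbf B)\le nF(\rho).$$

*Proof.* See Appendices A–C. ∎

The mapping that produces $J$ may depend on the codebook. It may decode, list-decode, hash or amplify.

## IV. Fading Relay Channels with a Weak Source–Relay Link

**Theorem 1.** *If the source–relay link is weak, then the capacity of the fading relay channel is*
$$C=F(\rho^*)=\max_{\beta(\cdot)}\ \min\Big\{E\log\big(1+A+\beta(B)\big),\ \ E\log(1+A+\Gamma)-E\log\frac B{B-\beta(B)}\Big\}.$$
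*It is achieved by independent Gaussian inputs and CF at the relay.*

### A. Proof of Theorem 1

The proof has three steps:

- We bound the rate by the multiple-access cut, minus the information $\rho$ that the relay spends on its own noise.
- We separate the relay's signal from the source's and apply Proposition 1 with the same $\rho$.
- We show that CF attains the resulting bound.

*1) The converse.* Take any code. Normalize the source codeword $\mathbf X$ and the relay's signal $\mathbf X'$ to unit power. After removing the phase of $H_{11}$, the destination observes
$$Y_i=\sqrt{A_i}X_i+\Theta_i\sqrt{\Gamma_i}X_i'+N_i ,$$
with i.i.d. uniform phases $\Theta_i$. Dividing the relay's observation by its channel gain gives the sequence $\mathbf Z$ of Proposition 1. Thus $\mathbf X'$ is a randomized function of $(\mathbf Z,\mathbf B)$, and it is independent of $(\mathbf A,\boldsymbol\Gamma,\boldsymbol\Theta)$. With fresh noise $\mathbf N'$, define
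$$J=\big(\boldsymbol\Gamma,(\sqrt{\Gamma_i}X_i'+N_i')_i\big),\qquad n\rho=I(\mathbf X';J|\mathbf X,\mathbf B).$$

Let $\Omega=(\mathbf A,\mathbf B,\boldsymbol\Gamma,\boldsymbol\Theta)$. Given $\mathbf X$, the destination's output is statistically equivalent to $J$. Fano's inequality therefore gives
$$nR-o(n)\le I(\mathbf X;\mathbf Y|\Omega)=I(\mathbf X,\mathbf X';\mathbf Y|\Omega)-n\rho. \tag{4}$$
The phase $\Theta_i$ removes the cross term from the variance of $Y_i$. So the first term on the right of (4) is at most $nC_1$, and
$$R\le C_1-\rho+o(1). \tag{5}$$

Next apply Lemma 1, conditioned on the magnitudes:
$$I(\mathbf X,\mathbf X';\mathbf Y|\Omega)\le I(\mathbf X,\mathbf X';\mathbf Y_{\mathbf A},J|\mathbf A,\mathbf B)=I(\mathbf X;\mathbf Y_{\mathbf A},J|\mathbf A,\mathbf B)+n\rho .$$
By data processing, $I(\mathbf Z;J|\mathbf X,\mathbf B)\le n\rho$. Proposition 1 and (4) now give
$$R\le F(\rho)+o(1). \tag{6}$$
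Since $F$ is increasing, (5) and (6) imply $R\le F(\rho^*)$.

*2) Achievability.* Choose $\lambda$ with $\rho_\lambda=\rho<\rho^*$, and put $\beta=\beta_\lambda(B)$. Let $\hat Z$ be $Z$ plus independent Gaussian noise of variance $1/\beta-1/B$, and let $\hat Z$ be constant when $\beta=0$. Let $Y^\circ=H_{11}X_1+N_1$. For Gaussian inputs,
$$I(X_1;Y^\circ,\hat Z|\tilde H_1,B)=F(\rho),\qquad I(Z;\hat Z|X_1,B)=\rho,$$
$$I(Z;\hat Z|Y^\circ,\tilde H_1,B)=\rho+F(\rho)-E\log(1+A)<C_1-E\log(1+A). \tag{7}$$
The right side of (7) is the rate at which the destination can decode the relay while treating the source as noise. Hence CF [3, Theorem 6] achieves $F(\rho)$. Let $\rho\uparrow\rho^*$. ∎

### B. Ergodic Phase Fading

**Corollary 1.** *If all magnitudes are constant and $S_{11}\ge3(1+S_{13})$, then*
$$C=\log\Big(1+S_{11}+\frac{S_{13}S_{31}}{1+S_{11}+S_{13}+S_{31}}\Big).$$

*Proof.* Condition (b) holds, and $F(\rho)=\log(1+S_{11}+S_{13}(1-e^{-\rho}))$. Solve $F(\rho)+\rho=C_1$. ∎

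For example, $(S_{11},S_{13},S_{31})=(6,1,8)$ gives $C=\log7.5$. Direct transmission achieves $\log7$, and the cut-set bound is $\log8$.

### C. Ergodic Rayleigh Fading

Let $E_1$ denote the exponential integral.

**Corollary 2.** *Suppose that all three links are Rayleigh faded and*
$$\frac{S_{11}}{\log(1+S_{11})}\ge82+480\,S_{13}.$$
*Then for every $S_{31}>0$ we have $C=E\log(1+A+\beta_\lambda(B))$, where $\lambda$ satisfies $\rho_\lambda=\rho^*$ and (1) is evaluated with*
$$m(\beta)=S_{11}^{-1}e^{(1+\beta)/S_{11}}E_1\big((1+\beta)/S_{11}\big).$$

*Proof.* We verify (2). The inequality $e^xE_1(x)\le\log(1+1/x)$ gives $E[1/(1+A)]\le\log(1+S_{11})/S_{11}$. So $a\ge40+6u$, where $u=40S_{13}$. Jensen's inequality gives $a\le S_{11}/2$. For $x=\xi a$ with $\xi\ge1$,
$$E[\tilde B\mathbf 1\{\tilde B>x\}]=(x+u)e^{-(x-40)/u}\le a\big(\xi+\tfrac16\big)e^{-6\xi},\qquad\Pr(A>4x)\ge e^{-2\xi}.$$
Finally, $(\xi+\frac16)e^{-4\xi}\le\frac76e^{-4}<\frac1{40}$. ∎

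### D. Comments

**Comment 1.** Since $\rho^*>0$ and $\beta_\lambda(B)<B$, the capacity is strictly below the cut-set bound $\min\{E\log(1+A+B),\,C_1\}$. It is strictly above the direct rate $E\log(1+A)$.

**Comment 2.** The converse does not use causality. Letting the relay see its whole received sequence in advance does not increase the capacity.

**Comment 3.** The conditions of Definition 1 are only sufficient, and the constants in (a) are not optimized. Lemma 1 needs the random phases, so the theorem makes no claim about the in-band channel without fading.

## V. ICRs without Feedback in the Very Strong Interference Regime

All mutual informations in the next statement are evaluated with independent $X_l\sim\mathcal{CN}(0,P_l)$.

**Theorem 2.** *Suppose that the link from Tx$_1$ to the relay is weak, that $|H_{32}|$ is stochastically at least as large as $|H_{31}|$, and that*
$$C_1\le I(X_1;Y_2|\tilde H_2),\qquad C_2\le I(X_2;Y_1|\tilde H_1), \tag{8}$$
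$$C_2\le I(X_2;Y_3|H_{13},H_{23}). \tag{9}$$
*Then the capacity region consists of the nonnegative pairs that satisfy*
$$R_1\le F(\rho),\qquad R_2\le C_2-\rho\qquad\text{for some }0\le\rho\le\rho^* .$$

Inequalities (8) are the very strong interference conditions of [1, Theorem 1]. Inequality (9) lets the relay decode Tx$_2$.

### A. Proof of Theorem 2

*1) The converse.* Define
$$n\rho_k=I(\mathbf X_3;\mathbf Y_k|\mathbf X_1,\mathbf X_2,\tilde{\mathbf H}_k,\mathbf B),\qquad k=1,2.$$
The channel from the relay to Rx$_1$ is a stochastically degraded version of the channel to Rx$_2$. Hence $\rho_2\ge\rho_1$.

Give $\mathbf X_2$ to Rx$_1$. For each fixed value of $\mathbf X_2$, the relay's signal is a randomized function of $(\mathbf Z,\mathbf B)$, so the derivation of (6) applies. Averaging over $\mathbf X_2$ and using the concavity of $F$ gives $R_1\le F(\rho_1)+o(1)$. The derivation of (5), applied to each pair with the other message given, yields $R_k\le C_k-\rho_k+o(1)$.

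Take $\rho=\min\{\rho_1,\rho^*\}$. If $\rho_1>\rho^*$, then $C_1-\rho_1\le F(\rho^*)$. So the stated bounds hold in both cases.

*2) An achievable rate region.* Fix $0<\rho<\rho^*$, $R_1<F(\rho)$ and $R_2<C_2-\rho$. We use block-Markov coding with independent Gaussian codebooks in each block. The last block carries fixed messages.

*The relay.* By (9), the relay decodes the message of Tx$_2$ and subtracts its signal. It quantizes the remainder with the test channel of Theorem 1, and bins the quantization index at a rate between the two sides of (7). It also hashes the message of Tx$_2$ at a rate $R_s\ge0$ that satisfies
$$R_s+\rho<I(X_3;Y_2|X_1,X_2,\tilde H_2),\qquad R_2-R_s<I(X_2;Y_2|X_1,\tilde H_2).$$
Such a rate exists, because the two right sides sum to $C_2$ and the first is at least $E\log(1+\Gamma)\ge\rho^*$. In the next block the relay sends a codeword indexed by the hash and the bin index.

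*Decoding at Rx$_1$.* By (8), Rx$_1$ decodes the message of Tx$_2$ in every block, treating all other signals as noise. It then knows the hash, and it performs CF decoding as in Theorem 1.

*Decoding at Rx$_2$.* By (8), Rx$_2$ decodes the message of Tx$_1$ in every block. It lists the quantization words that are jointly typical with that codeword and with $\mathbf B$. With high probability the list contains the true word and has at most $e^{n(\rho+\epsilon)}$ entries.

Rx$_2$ then decodes backward. Knowing both messages of block $k+1$, it identifies the relay's codeword among $e^{n(R_s+\rho+\epsilon)}$ candidates. This reveals the hash of its own message in block $k$. It recovers that message from block $k$, treating the relay as noise. The two constraints on $R_s$ make both steps reliable. Taking the closure completes the proof. ∎

### B. Comments

**Comment 4.** Under phase fading, the boundary of the region is the curve
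$$R_1=\log\big(1+S_{11}+S_{13}(1-e^{-\rho})\big),\qquad R_2=\log(1+S_{22}+S_{32})-\rho ,$$
for $0\le\rho\le\rho^*=\log\big(1+\frac{S_{31}}{1+S_{11}+S_{13}}\big)$. For both phase and Rayleigh fading, conditions (8) and (9) hold once $S_{12}$, $S_{21}$ and $S_{23}$ are large enough.

**Comment 5.** With feedback from both receivers to the relay, the capacity region under (8) is the rectangle $[0,C_1]\times[0,C_2]$ [1, Theorem 1]. Theorem 2 therefore measures the value of this feedback exactly. At the point where pair 1 attains its largest rate, feedback adds $\rho^*$ nats to each pair.

## VI. Conclusions

We determined the ergodic capacity of the full-duplex fading relay channel with a weak source–relay link, including Rayleigh fading on all links. Together with [4], this gives exact results at both ends: DF is optimal when the relay hears the source well, and CF is optimal when it hears the source poorly. For the ICR without feedback, we found a capacity region in which help for one pair has an exact cost for the other.

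Two cases remain open. One is the intermediate range of source–relay SNRs. The other is a source–relay link whose magnitude fades without the destination's knowledge.

## Appendix A. Basic Estimates

Fix $\lambda>0$ and write $\beta=\beta_\lambda(B)$. We shall prove
$$I(\mathbf X;\mathbf Y_{\mathbf A},J|\mathbf A,\mathbf B)\le nE\Big[\log(1+A+\beta)+\lambda\log\Big(1-\frac\beta B\Big)\Big]+\lambda I(\mathbf Z;J|\mathbf X,\mathbf B). \tag{10}$$
Choosing $\lambda$ with $\rho_\lambda=\rho$ gives Proposition 1. For $\rho=0$, let $\lambda\to\infty$.

Until the last step of Appendix B, we condition on $\mathbf B$. Put
$$b_i=1/B_i,\qquad\beta_i=\beta_\lambda(B_i),\qquad y_i(t)=\frac t{1-\beta_it}.$$
By (1),
$$m(\beta_i)\le\lambda\,y_i(b_i),\quad\text{with equality if }\beta_i>0. \tag{11}$$

We make three reductions. Adding constants to the symbols, we assume $E|X_i|^2=1$. Mutual information is the supremum over finite quantizations, and quantizing $J$ lowers $I(\mathbf Z;J|\mathbf X)$, so we assume that $J$ is finite-valued. Mixing its transition law with a vanishing amount of the uniform law, we assume that this law is bounded below. All densities below are then smooth with Gaussian tails, which justifies differentiation and integration by parts.

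### A. The Drift

Write $Z_i=X_i+V_i(b_i)$, where the $V_i$ are independent standard Brownian motions. For a vector $t$ with $0\le t_i<b_i$, let $\mathbf Z_t=(X_i+V_i(t_i))_i$. Let $\mathcal G_t$ be generated by $J$, $\mathbf X$ and each $V_i$ up to time $t_i$. Set $\pi_t(j|\mathbf z)=\Pr(J=j|\mathbf Z_t=\mathbf z)$. Gaussian integration by parts gives
$$u_i(t):=\nabla_i\log\pi_t(J|\mathbf Z_t)=\frac{E[V_i(b_i)-V_i(t_i)\,|\,\mathcal G_t]}{b_i-t_i}.$$

Since $\sum_j\pi_t(j|\cdot)=1$, the vector $u_i(t)$ is orthogonal to every function of $\mathbf X$, of the motions up to time $t$, and of independent noise. Given their endpoints, the remaining paths are Brownian bridges independent of $J$. So for $t'\ge t$,
$$E[V_i(t_i')-V_i(t_i)|\mathcal G_t]=(t_i'-t_i)u_i(t),\qquad E[u_i(t')|\mathcal G_t]=u_i(t). \tag{12}$$
It follows that $M_i(t)=(1-\beta_it_i)u_i(t)+\beta_iV_i(t_i)$ is a martingale. Define
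$$\varphi_i(t)=E|M_i(t)|^2-\beta_i=(1-\beta_it_i)^2E|u_i(t)|^2-\beta_i(1-\beta_it_i).$$
Then
$$\varphi_i(t')-\varphi_i(t)=E|M_i(t')-M_i(t)|^2\ge0\qquad(t'\ge t). \tag{13}$$

The backward heat equation for $\pi_t$ gives $\partial_{t_i}H(J|\mathbf Z_t)=-E|u_i(t)|^2$. Hence the function
$$\Phi(t)=H(J|\mathbf X)-H(J|\mathbf Z_t)+\sum_i\log(1-\beta_it_i)$$
satisfies $d\Phi=\sum_i\varphi_i\,dy_i$.

Fix any nondecreasing path from $0$ to $b$. Along it, define the average
$$\bar\varphi_i=\frac1{y_i(b_i)}\int\varphi_i\,dy_i.$$
If $\beta_i=0$, then $\varphi_i\ge0$. So (11) gives
$$\sum_im(\beta_i)\bar\varphi_i\le\lambda\Big[I(\mathbf Z;J|\mathbf X)+\sum_i\log\Big(1-\frac{\beta_i}{B_i}\Big)\Big]. \tag{14}$$

### B. Moving the Destination's Noise

For $v_i\ge t_i$ and $v_i>0$, let $\mathbf W$ be $\mathbf Z_t$ plus independent Gaussian noise of variances $\tau_i=v_i-t_i$. Define $K(t,v)=H(J|\mathbf W)$. Then
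$$I(\mathbf X;J|\mathbf Y_{1/v})=K(0,v)-H(J|\mathbf X).$$
Let $s_i=t_i^2/v_i$. The joint density of $(J,\mathbf W)$ is
$$f(j,\mathbf w)=\sum_{\mathbf x}p(\mathbf x)\,\gamma_v(\mathbf w-\mathbf x)\,\pi_s\big(j\,\big|\,(x_i+\tfrac{t_i}{v_i}(w_i-x_i))_i\big),$$
where $\gamma_v$ is the Gaussian density with variances $v_i$.

Let $u_i$ be $\nabla_i\log\pi_s$ evaluated at the random argument shown. It is orthogonal to all functions of $(\mathbf X,\mathbf W)$, and $E|u_i|^2=E|u_i(s)|^2$. Differentiating $f$, we obtain
$$\partial_{v_i}f=\tfrac12\Delta_if,\qquad\partial_{t_i}f=-\operatorname{div}_i\big(f\,E[u_i|J,\mathbf W]\big),$$
$$v_i\nabla_i\log f=E[X_i-W_i+t_iu_i\,|\,J,\mathbf W].$$
Put $\eta_i=\nabla_i\log p(J|\mathbf W)$, $q_i=E|\eta_i|^2$ and $c_i=E\langle\eta_i,u_i\rangle$. Since $E[\eta_i|\mathbf W]=0$, these identities give
$$\partial_{v_i}K=q_i,\qquad\partial_{t_i}K=-2c_i,\qquad E\langle\eta_i,X_i\rangle=v_iq_i-t_ic_i. \tag{15}$$

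Given an initial variance $\nu_i>0$, we move along the curve
$$\tau_i=\nu_i(1+t_i)(1-\beta_it_i),$$
and we write
$$L_i=1+\nu_i(1+\beta_i),\qquad m_i=\frac{\nu_i}{L_i}=\frac1{1+\beta_i+1/\nu_i}.$$

**Lemma 4.** *Along this curve, with $t$ nondecreasing,*
$$-dK\le\sum_i\Big\{d\log\frac{1+v_i}{(1+t_i)(1-\beta_it_i)}+\frac{\varphi_i(s)}{L_i}\,dy_i(t_i)\Big\}. \tag{16}$$
*At any point of the curve where all $t_i>0$,*
$$
\begin{aligned}
K(t,v)-H(J|\mathbf Z_t)\le\sum_i\Big\{&\log\frac{L_i(1+t_i)}{1+v_i}+\Big[m_i+\Big(1-\frac1{L_i}\Big)y_i(t_i)\Big]\varphi_i(t)\\
&+\frac{\tau_i\,\psi_i(1/t)}{L_i(1+t_i)^2}\Big\}.
\end{aligned}\tag{17}
$$

*Proof.* We drop the index $i$. Let $e=X-W/(1+v)$. Then $E|e|^2=v/(1+v)$ and $E\langle u,e\rangle=0$, and (15) gives $E\langle\eta,e\rangle=vq-tc$. With $k=1/(L(1-\beta t))$, expand
$$E\Big|\eta-k(1-\beta s)u-k\frac{\beta\tau}{v}e\Big|^2\ge0$$
and multiply by $L$. We use
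$$1-\beta s-\frac{\beta\tau t}v=1-\beta t,\qquad L(1-2k\beta\tau)=\frac{dv}{dt}.$$
The result is
$$2c-q\frac{dv}{dt}\le\frac{\varphi(s)+\beta(1-\beta s)+\beta^2\tau^2/(v(1+v))}{L(1-\beta t)^2}=\frac{\varphi(s)}{L(1-\beta t)^2}+\frac{\beta(1+t)}{(1-\beta t)(1+v)}.$$
Since $(1+v)/(1+t)=1+\nu(1-\beta t)$, the last term is the derivative of the logarithm in (16). By (15), this proves (16).

For (17), write
$$K(t,v)-H(J|\mathbf Z_t)=[h(\mathbf W|J)-h(\mathbf Z_t|J)]-[h(\mathbf W)-h(\mathbf Z_t)].$$
By (3), the second bracket is at least $\sum\log\frac{1+v}{1+t}$. To the first bracket we apply Lemma 3. Here $\mathcal J$ is the quantity (3) plus $E|u(t)|^2$, so
$$1+\tau\mathcal J=L+\tau\Big[\frac{\psi}{(1+t)^2}+\frac{\varphi(t)}{(1-\beta t)^2}\Big].$$
Now use $\log(L+x)\le\log L+x/L$ and the identity $\tau/(L(1-\beta t)^2)=m+(1-1/L)y$. ∎

Integrate (16) from $0$ to an endpoint $T$, add (17), and substitute the definition of $\Phi$. The logarithms combine, and we obtain
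$$I(\mathbf X;J|\mathbf Y_{1/\nu})\le\sum_i\log\frac{L_i}{1+\nu_i}+Q(T)+\sum_i\frac{\tau_i\,\psi_i(1/T)}{L_i(1+T_i)^2}, \tag{18}$$
where
$$Q(T)=\sum_i\Big\{\int\frac{\varphi_i(s)}{L_i}\,dy_i+\Big[m_i+\Big(1-\frac1{L_i}\Big)y_i(T_i)\Big]\varphi_i(T)\Big\}-\Phi(T).$$
We also record an identity that follows by substitution:
$$y_i(s_i)=\frac{y_i(t_i)^2}{L_iy_i(t_i)+\nu_i}. \tag{19}$$

### C. Symbols That the Relay Hears Well

The next lemma is a bound of van Trees type [22]. It will let us improve the destination's observation at a known cost.

Fix $0<\ell_j<b_j$ and a set $\mathcal L$ of times. Let $t^\circ_j=\ell_j$ for $j\notin\mathcal L$, and $t^\circ_j=0$ for $j\in\mathcal L$. Let $O$ consist of $Z_{\ell,j}$ for $j\notin\mathcal L$, together with $Y_j=X_j+\sqrt{\ell_j}N_j$ for $j\in\mathcal L$. Let $\hat\sigma_j=1/\ell_j$ for $j\notin\mathcal L$, and $\hat\sigma_j=2/\ell_j$ for $j\in\mathcal L$.

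**Lemma 5.** *For $i\in\mathcal L$ and $m=1/(1+\beta_i+1/\ell_i)$,*
$$\frac{m-\operatorname{mmse}(X_i|O,J)}{m^2}\le\frac{\varphi_i(t^\circ)+\varphi_i(\ell)}2+3\psi_i(\hat\sigma).$$

*Proof.* We drop the index $i$, and write $\sigma=1/\ell_i$, $V=V_i(\ell_i)$, $Z=X+V$ and $m_+=1/(1+2\sigma)$. Define
$$X^+=E[X|O,\mathbf Z_\ell],\qquad X^{\rm lin}=m_+\sigma(Y+Z),\qquad\zeta=X^+-X^{\rm lin}.$$
Then $X-X^{\rm lin}=m_+(X-\sqrt\sigma N-\sigma V)$, and $\kappa:=E|\zeta|^2=m_+^2\psi_i(\hat\sigma)$. The vector $\zeta$ is orthogonal to $Y$, $Z$, $X-X^+$ and $u(\ell)$. Consequently
$$E\langle V,\zeta\rangle=-\kappa,\qquad E\langle X-\sqrt\sigma N,\zeta\rangle=(1+\sigma)\kappa .$$
Let $\chi=M(\ell)-M(t^\circ)$. Then $E\langle u(t^\circ),\zeta\rangle=-\beta\kappa-E\langle\chi,\zeta\rangle$.

Consider the conditional density of $((Z_{\ell,j})_{j\in\mathcal L},J)$ given $O$. Its score in the $i$th symbol is $u(\ell)-\sigma(Z-X^+)$, and this score is orthogonal to every function of $(O,J)$. So the error $\tilde X=X-E[X|O,J]$ satisfies
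$$E\langle\tilde X,\,Z-X^+-u(\ell)/\sigma\rangle=E\langle X,X-X^+\rangle=m_+-\kappa .$$
We have $Z-X^+=m_+(X-\sqrt\sigma N)+(1-m_+\sigma)V-\zeta$. The error $\tilde X$ is determined by $\mathcal G_{t^\circ}$ and $\mathbf N$. By (12), we may therefore replace $V$ by $u(t^\circ)/\sigma$ and $u(\ell)$ by $u(t^\circ)$. This gives
$$E\langle\tilde X,w\rangle=1-\frac\kappa{m_+},\qquad w=X-\sqrt\sigma N-u(t^\circ)-\frac\zeta{m_+}.$$
The inner products computed above yield
$$E|w|^2=\frac1m+\varphi(t^\circ)-\frac{2\kappa}{m\,m_+}-\frac{2E\langle\chi,\zeta\rangle}{m_+}+\frac\kappa{m_+^2}.$$
Expanding $E|\tilde X-mw|^2\ge0$, we find
$$\frac{m-E|\tilde X|^2}{m^2}\le\varphi(t^\circ)-\frac{2E\langle\chi,\zeta\rangle}{m_+}+\frac\kappa{m_+^2}\le\varphi(t^\circ)+\frac12E|\chi|^2+\frac{3\kappa}{m_+^2}.$$
By (13), $E|\chi|^2=\varphi(\ell)-\varphi(t^\circ)$. ∎

### D. Removing Deep Fades

Define
$$\Delta(\sigma)=I(\mathbf X;\mathbf Y_\sigma,J)-\sum_i\log(1+\beta_i+\sigma_i).$$
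By Lemma 2, $\Delta$ is concave in each of the variables $1/(1+\beta_i+\sigma_i)$ separately.

We *average $A_i$ over an event* by replacing it, on that event, with the constant that preserves the conditional mean of $1/(1+\beta_i+A_i)$. Let $\mathbf A'$ result from doing this independently for each $i$. Jensen's inequality gives
$$E\Delta(\mathbf A)\le E\Delta(\mathbf A'),\qquad E\frac1{1+\beta_i+A_i'}=m(\beta_i). \tag{20}$$
The function $x\mapsto x/(1+\beta_ix)$ is concave and increasing. Hence, on the averaging event,
$$\frac1{1+A_i'}\le E\Big[\frac1{1+A_i}\,\Big|\,\text{event}\Big]. \tag{21}$$

## Appendix B. Proof of Proposition 1 under Condition (a)

By (2), $\Pr(\tilde B>a)\le1/40$.

### A. The Schedule

If $\tilde B_i\le a$, average $A_i$ over the lower half of its distribution, randomizing at the median if necessary. If $\tilde B_i>a$, average it over its whole distribution. By (21), $A_i'\ge a$ in both cases.

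Let $\ell_i=1/\max\{a,\tilde B_i\}$. Call time $i$ *late* if $\tilde B_i>a$ and $A_i'<\tilde B_i$. The set $\mathcal L$ of late times depends only on $\mathbf B$. Define $\nu_i$ and a path $t(\theta)$, $0\le\theta\le11$, by
$$
(\nu_i,\ t_i(\theta))=\begin{cases}(1/A_i',\ \theta\ell_i),&i\notin\mathcal L,\\ (\ell_i,\ (\theta-1)^+\ell_i),&i\in\mathcal L.\end{cases}
$$
Continue the path monotonically to $b$, and use it to define $\bar\varphi_i$. The path does not depend on $\mathbf A'$. We abbreviate $\varphi_i(t(\theta))$ to $\varphi_i[\theta]$. For $\theta\le11$,
$$\nu_i\le\ell_i,\qquad L_i\le\tfrac{41}{40},\qquad(1+B_i)t_i\le\tfrac{11}{40},\qquad t_i-s_i\le\tau_i\le\tfrac32\ell_i. \tag{22}$$

Start from $K(0,1/\mathbf A')$. For $\theta\le1$, move the times outside $\mathcal L$ as in Lemma 4, keeping the late times fixed. At $\theta=1$, lower each late noise variance from $1/A_i'$ to $\ell_i$. Then move all times, up to $T=t(\theta)$, where $\theta$ is uniform on $[5,11]$.

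The step at $\theta=1$ lowers $K$ by
$$\int\sum_{i\in\mathcal L}\big[\operatorname{mmse}(X_i|\mathbf W)-\operatorname{mmse}(X_i|\mathbf W,J)\big]\,d\sigma_i ,$$
where the late SNRs $\sigma_i$ rise from $A_i'$ to $1/\ell_i$. The first error is at most $1/(1+\sigma_i)$. The second can only decrease if we replace $W_j$ by $Z_{\ell,j}$ for $j\notin\mathcal L$. By Lemmas 2 and 5, the integral is at most
$$\sum_{i\in\mathcal L}\Big\{\log\frac{1+\beta_i+A_i'}{1+A_i'}-\log\frac{L_i}{1+\nu_i}+w_i\Big[\frac{\varphi_i[1]+\varphi_i[2]}2+3\psi_i(\hat\sigma)\Big]\Big\}, \tag{23}$$
where $w_i=1/(1+\beta_i+A_i')-m_i\in[0,1/a]$. We have also used $t^\circ=t(1)$ and $\ell\le t(2)$.

For a late time, the measure $dy_i/y_i(b_i)$ has no mass before $\theta=1$, and mass at most $1/2$ before $\theta=2$. Therefore
$$\frac{\varphi_i[1]+\varphi_i[2]}2\le\bar\varphi_i .$$
The bound on $I(\mathbf X;J|\mathbf Y_{\mathbf A'})$ is the right side of (18) plus (23).

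### B. The Drift Terms

We claim that
$$E_\theta\,Q(T)\le\sum_im_i\bar\varphi_i. \tag{24}$$
Write $y_i=y_i(t_i)$. By (19), the quantity
$$\omega_i=\frac{y_i}{L_i}-y_i(s_i)=\frac{m_iy_i}{L_iy_i+\nu_i}$$
is nondecreasing along the path, and it is at most $m_i$. Let $d_i=y_i-y_i(s_i)=(1-1/L_i)y_i+\omega_i$. Since $d\Phi=\sum_i\varphi_i\,dy_i$,
$$\sum_i\int\frac{\varphi_i(s)}{L_i}\,dy_i=\Phi(s(\theta))+\sum_i\int\varphi_i(s)\,d\omega_i .$$
By (22), $t(\theta-\frac32)\le s(\theta)\le t(\theta)$. So (13) gives
$$\Phi(T)-\Phi(s(\theta))\ge\sum_id_i(\theta)\,\varphi_i[\theta-\tfrac32].$$
Hence $E_\theta Q(T)\le\sum_i\Lambda_i(\varphi_i)$, where, with the index dropped,
$$\Lambda(\varphi)=E_\theta\Big\{\int_0^\theta\varphi\,d\omega+(m-\omega(\theta))\varphi[\theta]+d(\theta)\big(\varphi[\theta]-\varphi[\theta-\tfrac32]\big)\Big\}.$$

The linear functionals $\Lambda(\varphi)$ and $m\bar\varphi$ agree on constants, and $\varphi$ is nondecreasing. It therefore suffices to show, for each $\theta_0$, that
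$$\Lambda(\mathbf 1\{\cdot\le\theta_0\})\ge m\,\frac{y}{y(b)},\qquad y=y(t(\theta_0)).$$
For $\theta_0\ge11$, the left side equals $m$. For $\theta_0<11$, it is at least
$$\omega(\theta_0)-E_\theta\big[d(\theta)\,\mathbf 1\{\theta_0<\theta\le\theta_0+\tfrac32\}\big],$$
and $y/y(b)\le t/b\le11/40$. There are two cases.

- If $\theta_0<7/2$, the expectation is zero. Also $Ly+\nu\le y(b)$ by (22), so $\omega(\theta_0)\ge my/y(b)$.
- If $7/2\le\theta_0<11$, then $y\ge\frac52\nu$, so $\omega(\theta_0)\ge\frac{40}{57}m$. Moreover, $d\le m[1+(1+\beta)y(t(\theta))]\le\frac{40}{29}m$, and the event has probability at most $1/4$. Finally, $\frac{40}{57}-\frac{10}{29}>\frac{11}{40}$.

This proves (24).

### C. The Non-Gaussianity Terms

Let $\tilde\sigma_i=a$ if $\tilde B_i\le a$, and $\tilde\sigma_i=2\tilde B_i$ otherwise. Then $\hat\sigma\le\tilde\sigma$ and $1/t(5)\le\tilde\sigma$. For $\theta\ge5$,
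$$-\frac d{d\theta}D(1/t(\theta))=\sum_i\frac{\ell_i\psi_i}{(1+t_i)^2}.$$
Since $\tau_i\le\frac32\ell_i$, the mean of the last sum in (18) is at most $\frac14D(1/t(5))\le D(\tilde\sigma)$.

Now add $I(\mathbf X;\mathbf Y_{\mathbf A'})=\sum_i\log(1+A_i')-D(\mathbf A')$. Equations (18), (23) and (24) give
$$\Delta(\mathbf A')\le\sum_i\frac{\bar\varphi_i}{1+\beta_i+A_i'}-D(\mathbf A')+D(\tilde\sigma)+\frac3a\sum_{i:\tilde B_i>a}\psi_i(\tilde\sigma). \tag{25}$$
Average over $\mathbf A'$ and use (20) and (14). Then (10) follows once we show that, with the expectation taken over $\mathbf B$ as well,
$$E\Big[D(\tilde\sigma)+\frac3a\sum_{i:\tilde B_i>a}\psi_i(\tilde\sigma)\Big]\le E\,D(\mathbf A'). \tag{26}$$
This inequality does not involve $J$. It is the only place where the tail of the direct link is used.

Construct $\sigma^*\ge\tilde\sigma$, independently for each $i$, by moving probability mass out of the atom at $a$. For each $x>a$, move mass $(18x/a)\Pr(\tilde B\in dx)$ to the point $4x$. By (2), the total mass moved is at most $18/40$, which is less than the mass of the atom.

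Let $\Psi_i(x)$ be the mean of $\psi_i(\tilde\sigma)$ when its $i$th argument is set to $x$. Recall that $\partial_iD=\psi_i/(1+\sigma_i)^2$, and that $\psi_i$ is nonnegative and nondecreasing in all its arguments. Therefore
$$
\begin{aligned}
E[D(\sigma^*)-D(\tilde\sigma)]&\ge\sum_iE\Big[\mathbf 1\{\tilde B>a\}\frac{18\tilde B}a\Big(\frac1{1+2\tilde B}-\frac1{1+4\tilde B}\Big)\Psi_i(2\tilde B)\Big]\\
&\ge\frac3a\,E\sum_{i:\tilde B_i>a}\psi_i(\tilde\sigma).
\end{aligned}
$$
In the last step, the difference in parentheses is at least $1/(6\tilde B)$, because $\tilde B\ge40$.

For $x\ge a$, condition (2) gives
$$\Pr(\sigma_i^*>x)\le\frac{19}aE\big[\tilde B\,\mathbf 1\{\tilde B>\max(a,x/4)\}\big]\le\frac{19}{40}\Pr(A>x).$$
On the other hand, the upper half of the law of $A_i$ was left unchanged whenever $\tilde B_i\le a$. So
$$\Pr(A_i'>x)\ge\frac{39}{80}\Pr(A>x).$$
Together with $A_i'\ge a$, this shows that $A_i'$ stochastically dominates $\sigma_i^*$. Both sequences are i.i.d. and $D$ is nondecreasing, so $ED(\sigma^*)\le ED(\mathbf A')$. This proves (26). ∎

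## Appendix C. Proof of Proposition 1 under Condition (b)

Average each $A_i$ over its whole distribution. All symbols now have the same parameters $\beta,b,\nu,L$, and $m=m(\beta)$. By (21),
$$\mu:=\nu(1+B)\le\tfrac13 .$$
Use (18) with all $t_i$ equal to a common value $t$. Let $\varphi=\sum_i\varphi_i$ and $\psi=\sum_i\psi_i$.

Change variables to $z=\nu/y(t)=\nu(1/t-\beta)$. The time $t=b$ corresponds to $z_*=\nu(B-\beta)\le1/3$, and $L+z_*=1+\mu$. Choose $T$ so that its coordinate $\zeta$ is uniform on $[z_*,z_*+\frac12]$. Then $T\ge\frac65\nu$. By (14), (18) and (20), it suffices to prove
$$E\,Q(T)\le m\sum_i\bar\varphi_i,\qquad E\frac{\tau\,\psi(1/T)}{L(1+T)^2}\le D(1/\nu)=\int_\nu^\infty\frac{\psi(1/t)}{(1+t)^2}\,dt. \tag{27}$$

### A. The First Inequality

Let $\chi(z)$ be $\varphi$ as a function of $z$; it is nonincreasing. By (19), the time $s$ corresponds to $z(z+L)$. After division by $m$, the inequality reads
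$$E\Big[\int_\zeta^\infty\frac{\chi(z(z+L))-L\chi(z)}{z^2}\,dz+\Big(1+\frac{L-1}\zeta\Big)\chi(\zeta)\Big]\le z_*\int_{z_*}^\infty\frac{\chi(z)}{z^2}\,dz .$$
Equality holds for constants. It therefore suffices to prove the reverse inequality for $\chi=\mathbf 1\{z\ge z_0\}$, with $z_0>z_*$. Define $\hat z>0$ by $\hat z(\hat z+L)=z_0$. We need
$$g(z_0):=E\Big[\mathbf 1\{\zeta\ge z_0\}(z_0-z_*)+\mathbf 1\{\zeta<z_0\}\Big(\frac{z_0}{\max(\zeta,\hat z)}-1-\mu\Big)\Big]\ge0 .$$
The function $g$ increases for $z_0\ge z_*+\frac12$, so we may assume $z_0\le z_*+\frac12\le\frac56$.

Let $p=\max(\hat z,z_*)$, $\alpha=p-z_*$ and $\delta=z_0-p$. Direct integration gives
$$\tfrac12g(z_0)=\alpha\big(\tfrac12-2\delta\big)+\delta\big(\tfrac12-\mu-\delta\big)+\Big[z_0\log\frac{z_0}p-\delta\Big].$$
The inequality $\log x\ge2(x-1)/(x+1)$, valid for $x\ge1$, shows that the bracket is at least $\delta^2/(\frac53-\delta)$. We also have $\alpha+\delta\le\frac12$ and $\delta\le p(\mu+\alpha)\le(\frac13+\alpha)^2$. These two bounds imply $\delta\le\frac3{10}$. There are two cases.

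- If $\delta\le\frac14$, the first term is nonnegative, and the rest is at least $\delta(\frac16-\frac25\delta)\ge0$.
- If $\frac14<\delta\le\frac3{10}$, the first term is at least $-(\frac12-\delta)(2\delta-\frac12)\ge-\frac1{50}$. The rest is at least $\delta(\frac16-\frac5{17}\delta)$. This function is concave and exceeds $\frac1{50}$ at both endpoints.

### B. The Second Inequality

The function $\psi(1/t)$ is nonnegative and nonincreasing in $t$. So it suffices to test $\mathbf 1\{t\le\nu x\}$ for $x\ge\frac65$. We have $\tau/L\le\nu(1+T)/(1+\nu)$, and the integral in (27) equals $\nu(x-1)/((1+\nu)(1+\nu x))$. We therefore need
$$E\Big[\mathbf 1\{T\le\nu x\}\frac{1+\nu x}{1+T}\Big]\le x-1 .$$
The event has probability at most $\frac53-\frac2x$. Since $\nu\le\frac13$ and $T\ge\frac65\nu$, the ratio is at most $\frac5{21}(3+x)$. The product of these two bounds is at most $x-1$ exactly when
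$$\frac{38}{15}x+\frac6x\ge\frac{36}5 .$$
This holds by the inequality of arithmetic and geometric means. ∎
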